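# Lightly mixing invariant measures for linear cellular automata, for every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowland and Yassawi used automatic spacetime diagrams to construct, for all but finitely many primes $p$, a nontrivial measure on $\mathbb F_p^{\mathbb Z}$ invariant under the shift and a given linear cellular automaton. We remove the restriction on $p$. We also construct, for every $p$ and every rule with at least two terms, a continuum of mutually singular, fully supported, jointly invariant measures of zero entropy. They are lightly mixing, hence weakly mixing in every direction, and the shift is lightly mixing of all orders. Light mixing cannot be improved to partial mixing. Finally, we extend the automaticity theorem of Rowland and Yassawi to multiplicative rules over non-abelian $p$-groups.

## 1. Introduction

Identify $u\in\mathbb F_p^{\mathbb Z}$ with $\sum_j u_jx^j$. The shift is $\sigma u=x^{-1}u$, and a linear cellular automaton is a map $\Phi u=\phi u$ with $\phi\in\mathbb F_p[x^{\pm1}]$. We assume that **$\phi$ has at least two nonzero terms**. Composing $\Phi$ with a power of $\sigma$ does not change the semigroup $\{\sigma^a\Phi^b:a\in\mathbb Z,\ b\ge0\}$, so we normalise:
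$$\phi\in\mathbb F_p[x],\qquad \phi(0)\ne0,\qquad d=\deg\phi\ge1 .$$
A probability measure is *jointly invariant* if it is invariant under $\sigma$ and $\Phi$. Describing these measures is a characteristic $p$ analogue of Furstenberg's $\times2,\times3$ problem. See [B, §14], and [T] for a recent account.

### Previous results

**Rigidity.** For nearest-neighbour rules, Host, Maass and Martínez [HMM] proved that a jointly invariant, $\sigma$-ergodic measure of positive entropy is Haar measure. Sablik [Sa] extended this to more general rules. Without an entropy assumption, Schmidt [Sc, §29] and Pivato [P2] proved that a suitable multiple mixing property forces a nonatomic jointly invariant measure to be Haar measure.

**Examples.** Kitchens and Schmidt [KS] and Einsiedler [E] built non-Haar examples from subgroups invariant under a finite-index subaction. Einsiedler obtained every possible entropy.

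Rowland and Yassawi [RY] proved that automatic initial conditions have automatic spacetime diagrams. They then found automatic diagrams whose rows avoid high powers, and so obtained nontrivial jointly invariant measures. Their Theorem 6.9 assumes that $p$ does not divide the number of terms of $\phi$. (The proof uses $\phi(1)\neq0$, which is the same condition when all nonzero coefficients are $1$.) This excludes Ledrappier's example $p=2$, $\phi=1+x$.

These constructions give measures carried by finitely many cosets of proper closed subgroups, each subgroup being invariant under a power of $\sigma$; see [RY, §5.2]. If such a measure is nonatomic, then $\sigma$ is not totally ergodic. Indeed, a coset $C$ of positive measure is fixed by a power of $\sigma$. Total ergodicity would then give full measure to $\bigcap_j\sigma^jC$. This is a coset of a proper closed $\sigma$-invariant subgroup, and so it is finite.

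I know of no earlier example of a nonatomic, non-Haar, jointly invariant measure on $\mathbb F_p^{\mathbb Z}$ that is weakly mixing, or even totally ergodic.

### New results

**Theorem A.** *For every prime $p$ and every $\Phi$ as above, there are jointly invariant probability measures $\mu_t$, $t>0$, with the following properties.*

1. *We have $\mu_t*\mu_{t'}=\mu_{t+t'}$. The path $t\mapsto\mu_t$ is weak\* continuous. It tends to $\delta_0$ as $t\to0$ and to Haar measure as $t\to\infty$.*
2. *(Light mixing.) There is $\kappa<\infty$, depending only on $p$ and $\Phi$, such that for all Borel sets $A,B$,*
$$\liminf_{|a|+b\to\infty}\mu_t\big(A\cap(\sigma^a\Phi^b)^{-1}B\big)\ge\big(\mu_t(A)\mu_t(B)\big)^{\kappa}.$$
3. *(Light mixing of all orders for $\sigma$.) For each $\ell\ge2$ there is $\kappa_\ell<\infty$ such that for all Borel sets $A_1,\dots,A_\ell$,*
$$\liminf_{\min_{i\ne j}|n_i-n_j|\to\infty}\mu_t\Big(\bigcap_{i=1}^{\ell}\sigma^{-n_i}A_i\Big)\ge\prod_{i=1}^{\ell}\mu_t(A_i)^{\kappa_\ell}.$$
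4. *Every $\sigma^a\Phi^b$ with $(a,b)\neq(0,0)$ is weakly mixing and has zero entropy for $\mu_t$.*
5. *The $\mu_t$ are nonatomic, fully supported, mutually singular, and singular to Haar measure.*

So the entropy hypothesis in [HMM] cannot be replaced by nonatomicity together with weak mixing, or even with light mixing of all orders.

The next theorem shows that the bound in A(3) cannot be made linear in $\prod_i\mu_t(A_i)$. It adapts the argument of Schmidt and Pivato from mixing to partial mixing.

**Theorem B.** *Let $\phi$ have exactly $\ell$ nonzero terms, and let $\mu$ be jointly invariant. Suppose that there is $c>0$ such that for all Borel sets $A_1,\dots,A_\ell$,*
$$\liminf_{\min_{i\ne j}|n_i-n_j|\to\infty}\mu\Big(\bigcap_{i=1}^{\ell}\sigma^{-n_i}A_i\Big)\ge c\prod_{i=1}^{\ell}\mu(A_i).$$
*Then $\mu$ is Haar measure or a point mass.*

We also prove [RY, Theorem 6.9] in its original, automatic form with no excluded primes. A finite-valued array $U$ on $\mathbb Z^D$ or $\mathbb Z^D\times\mathbb N$ is *$p$-automatic* if its *$p$-kernel* $\{U(p^k\cdot+r):k\ge0,\ 0\le r_i<p^k\}$ is finite. On $\mathbb Z$ and $\mathbb Z\times\mathbb N$ this is the $(-p)$- and $[-p,p]$-automaticity of [RY].

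**Theorem C.** *For every $p$ and $\Phi$ there are a $p$-automatic $u\in\mathbb F_p^{\mathbb Z}$ and an integer $M$ such that no row $\Phi^nu$, $n\geq0$, contains the $M$-th power of a nonempty word. Hence the closure of $\{\sigma^a\Phi^bu\}$ carries jointly invariant measures, and all of them are nonatomic and non-Haar.*

For Ledrappier's example, this shows that [RY, Corollary 6.16] is incorrect as stated; see §7.

The automaticity theorem of [RY] was extended by Nesme [N] to automata that are endomorphisms over commutative monoids. Endomorphisms over non-abelian groups are treated in [X]. Our last result allows rules that are not endomorphisms, such as $u_ju_{j+1}$ over the quaternion group.

**Theorem D.** *Let $G$ be a finite $p$-group. Define $\Psi:G^{\mathbb Z^D}\to G^{\mathbb Z^D}$ by*
$$(\Psi u)_j=g\,\theta_1(u_{j+e_1})\cdots\theta_k(u_{j+e_k}),$$
*where $g\in G$, $e_i\in\mathbb Z^D$, and the $\theta_i$ are endomorphisms of $G$. If $u$ is $p$-automatic, then so is $(j,n)\mapsto(\Psi^nu)_j$.*

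### Method

The support of the spacetime diagram of a finite configuration $f$ has a fractal closure $K_f$ in the $p$-adic plane. We show that, for a suitable Hausdorff measure $m$,
$$\widehat{\mu_t}(f)=e^{-t\,m(K_f)}$$
defines a probability measure. Informally, $\mu_t$ is the law of a Poisson superposition of Pascal triangles.

Several ingredients have known sources. Obtaining weak mixing from an infinite invariant measure by a Poisson construction is classical; see [R]. The dimension computation in §2 follows Willson [W] and Mauldin–Williams [MW]. The inequality in §4 is a several-function form of the reverse hypercontractivity of Mossel, Oleszkiewicz and Sen [MOS]. We prove what we need from each.

## 2. The $p$-adic closure of a spacetime diagram

Let $R=\mathbb F_p[x^{\pm1},\phi^{-1}]\subset\mathbb F_p((x))$. For $v=(a,b)\in\mathbb Z^2$, put $\gamma^v=x^{-a}\phi^b$ and $|v|=\max(|a|,|b|)$. The elements $\gamma^v$ are distinct, and they span $R$.

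For $f\in R$, let $K_f$ be the closure in $\mathbb Z_p^2$ of
$$\{v\in\mathbb Z^2:\gamma^vf\text{ has nonzero constant term}\}=\{(a,b):[x^a]\,\phi^bf\ne0\}.$$
Then $K_f$ is empty exactly when $f=0$, and
$$K_{cf}=K_f\ \ (c\in\mathbb F_p^\times),\qquad K_{f+g}\subset K_f\cup K_g,\qquad K_{\gamma^vf}=K_f-v.\tag{1}$$

The Cartier operator $\Lambda(\sum c_nx^n)=\sum c_{pn}x^n$ preserves constant terms and satisfies $\Lambda(g^pf)=g\Lambda f$. In particular, it maps $R$ into $R$. For $r\in D_k=\{0,\dots,p^k-1\}^2$, put
$$\Lambda_{k,r}f=\Lambda^k(\gamma^rf).$$
Then $\Lambda_{j,r'}\Lambda_{k,r}=\Lambda_{k+j,\,r+p^kr'}$. The series $\gamma^{r+p^kv}f$ and $\gamma^v\Lambda_{k,r}f$ have the same constant term, so
$$K_f=\bigsqcup_{r\in D_k}\big(r+p^kK_{\Lambda_{k,r}f}\big).\tag{2}$$

Let $V$ be the space of polynomials of degree at most $d$, and let $W_n$ be the space of polynomials of degree less than $p^n$. We have
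$$\Lambda_{k,(a,b)}f=\sum_i\big([x^{a+p^ki}]\,\phi^bf\big)x^i .$$
If $f$ is a polynomial of degree less than $p^k+d$ and $0\le b<p^k$, then $\deg(\phi^bf)<p^k(d+1)$. Therefore
$$\Lambda_{k,r}V\subset V\quad(k\ge0),\qquad \Lambda_{k,r}W_n\subset V\quad(k\ge n).\tag{3}$$

Define compact sets
$$L=\bigcup_{h\in V}K_h,\qquad L_n=\bigcup_{f\in W_n}K_f .$$
Write each $z\in\mathbb Z_p^2$ as $z=r+p^k\tau_k(z)$ with $r\in D_k$. By (2) and (3),
$$\tau_k(L_n)\subset L\qquad(k\ge n).\tag{4}$$
Also $\Lambda_{k,(a,0)}V=0$ when $d<a<p^k$. Hence, if $p^k>d$,
$$(a,b)\in L\ \text{ and }\ b\equiv0 \pmod{p^k}\quad\Longrightarrow\quad (a\bmod p^k)\in\{0,\dots,d\}.\tag{5}$$

Give $\mathbb Z_p^2$ the metric in which $r+p^k\mathbb Z_p^2$ has diameter $p^{-k}$. The $s$-dimensional Hausdorff measure $m$ is translation invariant and satisfies $m(p^kE)=p^{-ks}m(E)$.

**Lemma 1.** *There is $s>1$ such that $0<m(K_f)<\infty$ for every nonzero $f\in R$. Every nonempty relatively open subset of $K_f$ has positive measure.*

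*Proof.* Consider the nonzero polynomials $\Lambda_{k,r}1$, up to scalar multiples. By (3) they form a finite set of *states*. Let $\mathsf M(h,h')$ be the number of $r\in D_1$ for which $\Lambda_{1,r}h$ is a nonzero multiple of $h'$. Then $\mathsf M^k$ counts elements of $D_k$ in the same way.

If $h$ is a polynomial, $[x^a]h\neq0$ and $p^k>\deg h$, then
$$\Lambda_{k,(a,0)}h\ \text{ is a nonzero constant.}\tag{6}$$
So every state leads back to $1$, and $\mathsf M$ is irreducible. Write its Perron eigenvalue as $p^s$. Let $\omega$ be a positive right eigenvector, and set $\omega(0)=0$.

For each $h\ne0$ and each $0\le b<p^k$, some $a$ has $\Lambda_{k,(a,b)}h\neq0$. Thus all row sums of $\mathsf M$ are at least $p$. If all were equal to $p$, exactly $p^k$ of the $\Lambda_{k,r}1$ would be nonzero. But for $p^k>d$ the value $b=1$ contributes at least two, because $\phi$ is not a monomial. So some row sum exceeds $p$, and irreducibility gives $s>1$.

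By (2), the set $K_1$ is covered by $\sum_h\mathsf M^k(1,h)=O(p^{ks})$ balls of diameter $p^{-k}$. Hence $m(K_1)<\infty$.

For the lower bound, give the ball $r+p^k\mathbb Z_p^2$ the mass $p^{-ks}\omega(\Lambda_{k,r}1)$. These masses are consistent because $\mathsf M\omega=p^s\omega$. They define a nonzero measure on $K_1$ that gives mass $O(p^{-ks})$ to every set of diameter at most $p^{-k}$. The mass distribution principle gives $m(K_1)>0$.

Now let $f\neq 0$. By (1), $K_f$ lies in finitely many translates of $K_1$, so it has finite measure. Some $\gamma^vf$ is a polynomial, so by (1), (2) and (6), $K_f$ contains a translate of some $p^kK_1$. Thus $m(K_f)>0$. Finally, by (2), a nonempty relatively open subset of $K_f$ contains a set $r+p^kK_g$ with $g\neq0$. ∎

We fix this $s$ and this $m$ from now on.

## 3. Distant translates miss a fixed proportion

**Lemma 2.** *There are constants $\delta,\delta_1,\delta_2,\ldots\in(0,1]$ such that the following hold for every $n$ and every Borel set $A\subset L_n$.*

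(a) *As $|v|\to\infty$ in $\mathbb Z^2$,*
$$\liminf\ m\big(A\setminus(L_n-v)\big)\ge\delta\, m(A).$$

(b) *As $\min_i|v_i|\to\infty$ with $v_1,\dots,v_\ell\in\mathbb Z\times\{0\}$,*
$$\liminf\ m\Big(A\setminus\bigcup_{i=1}^{\ell}(L_n-v_i)\Big)\ge\delta_\ell\, m(A).$$

*Proof.* A *piece of level $k$* is a set $r+p^kK_h$ with $r\in D_k$ and $0\ne h\in V$. By (2) and (3), a piece is a finite disjoint union of pieces of any higher level.

The set $A$ is a finite disjoint union of Borel subsets of sets $K_f$ with $f\in W_n$. A Borel subset of $K_f$ can be approximated in measure by sets $K_f\cap O$ with $O$ clopen. Each such set is a finite disjoint union of pieces. So it suffices to treat the case where $A\subset L_n$ is a piece of level $j\ge n$, with constants independent of $A$ and $n$.

**(a)** We first note that
$$K_f\subset L\ \Longrightarrow\ f\in V\qquad(f\in R).\tag{7}$$
Indeed, (5) for all large $k$ gives $L\cap(\mathbb Z_p\times\{0\})\subset\{0,\dots,d\}\times\{0\}$. On the other hand, $K_f$ contains $(a,0)$ whenever $[x^a]f\ne0$.

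Since $V$ is finite and the $\gamma^w$ are distinct, there is an integer $J\geq1$ such that $\gamma^{-w}h\notin V$ whenever $0\ne h\in V$ and $|w|\ge J$. For such $h$ and $w$, (7) shows that $K_h+w=K_{\gamma^{-w}h}$ is not contained in $L$. So $K_h\setminus(L-w)$ is nonempty and relatively open in $K_h$. By Lemma 1,
$$\delta=\min\left\{\frac{m(K_h\setminus(L-w))}{m(K_h)}:\ 0\ne h\in V,\ \ J\le|w|\le p(J+1)\right\}>0.$$

For large $|v|$, choose $k\ge j$ with $(J+1)p^k\le|v|<(J+1)p^{k+1}$. Split $A$ into pieces $r+p^kK_h$ of level $k$. For one such piece, write $r+v=r'+p^kw$ with $r'\in D_k$ and $w\in\mathbb Z^2$. Then $|w-v/p^k|<1$, so $J\le|w|\le p(J+1)$.

If $y\in K_h\setminus(L-w)$, then $\tau_k(r+p^ky+v)=y+w\notin L$. By (4), $r+p^ky+v\notin L_n$. Thus at least a proportion $\delta$ of each piece lies outside $L_n-v$. This proves (a).

**(b)** For $0\ne h\in V$, the set $K_h$ meets $\mathbb Z\times\{0\}$. So Lemma 1 gives
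$$\beta=\min_{0\ne h\in V}\frac{m\big(K_h\cap(\mathbb Z_p\times p\mathbb Z_p)\big)}{m(K_h)}>0.$$
In a piece of level $k$, consider the points whose second coordinate has digit $0$ in position $k$. They have relative measure at least $\beta$, and they form a union of pieces of level $k+1$. By induction, requiring zero digits in any $N$ positions $\ge j$ retains at least a proportion $\beta^N$ of $A$.

Fix $e$ with $p^e>d$. When all $|v_i|$ are large, there are $k_i\ge j$ with $p^{k_i+e}\le|v_i|<p^{k_i+e+1}$. Let $A'$ be the set of points of $A$ whose second coordinate has zero digits in positions $k_i,\dots,k_i+e+1$ for every $i$. Then $m(A')\ge\beta^{\ell(e+2)}m(A)$.

Suppose that $z\in A'$ and $z+v_i\in L_n$. By (4), the points
$$y=\tau_{k_i}(z)\qquad\text{and}\qquad \tau_{k_i}(z+v_i)=y+(w,0)$$
both lie in $L$. Here $w$ is an integer with $|(w,0)-v_i/p^{k_i}|<1$, so $p^e\le|w|\le p^{e+1}$.

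The second coordinate of $y$ is divisible by $p^{e+2}$. By (5), $w$ is congruent modulo $p^{e+2}$ to an integer $w'$ with $|w'|\le d$. This is impossible, since $0<|w-w'|<p^{e+2}$. So (b) holds with $\delta_\ell=\beta^{\ell(e+2)}$. ∎

## 4. A correlation inequality

In this section, $\ell\ge2$, $0<\varepsilon<1$, $\rho=1-\varepsilon$ and $\theta=\varepsilon/\ell$.

**Lemma 3.** *Let $P$ be a probability measure on a finite set $G$. Let $Q$ be a probability measure on $G^\ell$ with all marginals equal to $P$, and put $Q_\varepsilon=\rho Q+\varepsilon P^{\otimes\ell}$. Then for all $N\geq1$ and all $F_1,\dots,F_\ell:G^N\to[0,\infty)$,*
$$\int F_1\otimes\cdots\otimes F_\ell\ dQ_\varepsilon^{\otimes N}\ \ge\ \prod_{i=1}^\ell\Big(\int F_i^\theta\,dP^{\otimes N}\Big)^{1/\theta}.$$

*Proof.* We first show that
$$H(y)=\rho\prod_iy_i+\sum_i\big(\varepsilon y_i-y_i^\theta/\theta\big)$$
attains its minimum over $[0,\infty)^\ell$ at $(1,\dots,1)$.

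The function $H$ tends to infinity at infinity, and slightly increasing a zero coordinate decreases it. So the minimum is attained at an interior critical point. With $\Pi=\prod_i y_i$, such a point satisfies
$$\rho\,\Pi/y_i+\varepsilon=y_i^{\theta-1}\qquad(1\le i\le\ell).\tag{8}$$
The weighted AM–GM inequality gives $y_i^{\theta-1}\ge(\Pi/y_i)^\rho$. Equivalently,
$$y_i\le\Pi^{-\rho/(\varepsilon-\theta)}.\tag{9}$$
Multiplying over $i$ shows that $\Pi\le1$.

Suppose that some $y_i<1$. Then (8) gives $\Pi/y_i>1$, and hence $y_i^{\theta-1}\le\Pi/y_i$. That is, $y_i\le\Pi^{1/\theta}$. Using (9) for the other coordinates, we get
$$\Pi\le\Pi^{1/\theta-(\ell-1)\rho/(\varepsilon-\theta)}=\Pi^{\ell},$$
so $\Pi\ge1$. If no $y_i$ is less than $1$, then again $\Pi\ge1$. Thus $\Pi=1$. Now (9) gives $y_i\le1$ for all $i$, so all $y_i$ equal $1$.

Next take $N=1$. The inequality is trivial if its right side vanishes, so we may normalise $\int F_i^\theta\,dP=1$. Jensen's inequality gives $a_i:=\int F_i\,dP\ge1$. Integrating $H(F_1,\dots,F_\ell)\ge H(1,\dots,1)$ against $Q$ gives
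$$\rho\int F_1\otimes\cdots\otimes F_\ell\,dQ+\varepsilon\sum_i(a_i-1)\ge\rho .$$
Since $\prod_i a_i\ge1+\sum_i(a_i-1)$, the integral against $Q_\varepsilon$ is at least $\rho+\varepsilon=1$, as required.

For general $N$, fix the first coordinate of each argument and apply the case $N-1$ to the remaining coordinates. Then apply the case $N=1$ to the functions $\xi\mapsto\big(\int F_i(\xi,\cdot)^\theta dP^{\otimes(N-1)}\big)^{1/\theta}$. ∎

Let $\zeta$ be a finite measure, of total mass $|\zeta|$, on the nonzero elements of a finite abelian group. The *compound Poisson law* $\mathrm{CP}(\zeta)$ is the law of a sum of a Poisson($|\zeta|$) number of independent elements with law $\zeta/|\zeta|$. Its Fourier transform is
$$\chi\mapsto\exp\Big(-\int(1-\chi)\,d\zeta\Big).$$
For $\xi\in G$, let $\xi^{(i)}\in G^\ell$ have $\xi$ in position $i$ and $0$ elsewhere.

**Lemma 4.** *Let $G$ be a finite abelian group. Let $\zeta$ and $c$ be finite measures on $G\setminus\{0\}$ and $G^\ell\setminus\{0\}$ such that, for all $i$ and all $\xi\neq0$,*
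$$c\{y:y_i=\xi\}=\zeta(\xi),\qquad c(\xi^{(i)})\ge\varepsilon\,\zeta(\xi).$$
*Then for all $A_1,\dots,A_\ell\subset G$,*
$$\mathrm{CP}(c)(A_1\times\dots\times A_\ell)\ge\prod_i\mathrm{CP}(\zeta)(A_i)^{\ell/\varepsilon}.$$

*Proof.* Put $c_0=\sum_{i,\xi}\zeta(\xi)\delta_{\xi^{(i)}}$ and $c'=(c-\varepsilon c_0)/\rho$. Then $c'\ge0$, and $c'\{y_i=\xi\}=\zeta(\xi)$ for $\xi\ne0$. For large $N$, define probability measures
$$P_N=\frac{\zeta}{N}+\Big(1-\frac{|\zeta|}{N}\Big)\delta_0,\qquad Q_N=\frac{c'}{N}+\Big(1-\frac{|c'|}{N}\Big)\delta_0 .$$
All marginals of $Q_N$ equal $P_N$.

Away from $0$, the measure $\rho Q_N+\varepsilon P_N^{\otimes\ell}$ equals $c/N+O(N^{-2})$. Taking Fourier transforms shows that its $N$-th convolution power tends to $\mathrm{CP}(c)$. Similarly, $P_N^{*N}\to\mathrm{CP}(\zeta)$. Apply Lemma 3 to $F_i(\xi_1,\dots,\xi_N)=1_{A_i}(\xi_1+\dots+\xi_N)$ and let $N\to\infty$. ∎

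## 5. Proof of Theorem A

### Construction and part (1)

Let $X=\mathrm{Hom}_{\mathbb F_p}(R,\mathbb F_p)$. This is a compact group whose characters are $\chi_f(U)=e^{2\pi iU(f)/p}$, $f\in R$. The group $\mathbb Z^2$ acts on $X$ by $(T^vU)(f)=U(\gamma^vf)$. Define $\pi:X\to\mathbb F_p^{\mathbb Z}$ by $(\pi U)_j=U(x^{-j})$. Then
$$\pi\circ T^{(a,b)}=\sigma^a\Phi^b\circ\pi\qquad(b\ge0).$$

For $z\in\mathbb Z_p^2$, the set $\{f\in R:z\notin K_f\}$ is a subspace, by (1). Let $X_z\subset X$ be its annihilator, and let $\eta_z$ be the Haar probability measure of $X_z$. Then
$$\int\chi_f\,d\eta_z=1-1_{K_f}(z).$$
This formula shows that $\eta_z$ depends on $z$ in a Borel way. Together with (1), it also shows that $T^v_*\eta_z=\eta_{z+v}$. Hence
$$\nu=\int\eta_z\,dm(z)$$
is a $T$-invariant Borel measure on $X$, not necessarily finite.

For a finite subspace $W\subset R$, Lemma 1 gives
$$\nu\{U:U|_W\ne0\}\le m\Big(\bigcup_{f\in W}K_f\Big)<\infty .$$
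Moreover $\int(1-\chi_f)\,d\nu=m(K_f)$ for all $f\in R$.

Push $t\nu$ forward to the dual space $W^*$, discard the mass at $0$, and form the compound Poisson law. Its Fourier transform is $f\mapsto e^{-tm(K_f)}$. These laws are therefore consistent as $W$ varies. They define a probability measure $\tilde\mu_t$ on $X$ with
$$\int\chi_f\,d\tilde\mu_t=e^{-t\,m(K_f)}\qquad(f\in R).\tag{10}$$
By (1), $\tilde\mu_t$ is $T$-invariant. So $\mu_t=\pi_*\tilde\mu_t$ is jointly invariant. Part (1) follows from (10), because $0<m(K_f)<\infty$ for $f\neq0$.

Comparing Fourier transforms also gives, for every continuous homomorphism $\psi$ from $X$ to a finite abelian group $E$,
$$\psi_*\tilde\mu_t=\mathrm{CP}\big(t\,\psi_*\nu|_{E\setminus\{0\}}\big).\tag{11}$$
In particular, $U|_{W_n}$ has law $\mathrm{CP}(\zeta_n)$ on $W_n^*$, where for $\xi\ne0$
$$\zeta_n(\xi)=t\int g_\xi\,dm,\qquad g_\xi(z)=\eta_z\{U:U|_{W_n}=\xi\}.$$
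The function $g_\xi$ is Borel, takes finitely many values, and vanishes outside $L_n$.

### Parts (2) and (3)

Let $v_1,\dots,v_\ell\in\mathbb Z^2$. We treat two cases together.

- For part (2), take $\ell=2$ and $\varepsilon=\delta/2$.
- For part (3), take all $v_i\in\mathbb Z\times\{0\}$ and $\varepsilon=\delta_{\ell-1}/2$.

Fix $n$. By (11), the tuple $\big((T^{v_i}U)|_{W_n}\big)_{i\le\ell}$ has law $\mathrm{CP}(c)$, where $c$ is the image of $t\nu$ with the mass at $0$ discarded. Invariance of $\nu$ gives $c\{y_i=\xi\}=\zeta_n(\xi)$ for $\xi\neq0$.

If $U\in X_z$ and $z+v\notin L_n$, then $T^vU\in X_{z+v}$ vanishes on $W_n$. Using invariance of $\nu$ again, we obtain
$$c(\xi^{(i)})\ \ge\ t\int g_\xi(z)\prod_{j\ne i}\big(1-1_{L_n}(z+v_j-v_i)\big)\,dm(z).$$
Apply Lemma 2 to the finitely many nonzero level sets of the functions $g_\xi$. It gives $c(\xi^{(i)})\ge\varepsilon\zeta_n(\xi)$ for all $i$ and all $\xi\ne0$, once $\min_{i\neq j}|v_i-v_j|$ is large enough. Lemma 4 then yields
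$$\liminf_{\min_{i\ne j}|v_i-v_j|\to\infty}\ \tilde\mu_t\Big(\bigcap_iT^{-v_i}A_i\Big)\ge\prod_i\tilde\mu_t(A_i)^{\ell/\varepsilon}\tag{12}$$
for all sets $A_i\subset X$ determined by $U|_{W_n}$. The exponent depends on neither $n$ nor $t$.

Any finitely many clopen sets $A_i$ are determined by $U|_W$ for one finite subspace $W$. Choose $v$ and $n$ with $\gamma^vW\subset W_n$. Then the sets $T^{-v}A_i$ are determined by $U|_{W_n}$, so (12) holds for all clopen sets.

Borel sets can be approximated in measure by clopen sets. By invariance, the resulting error in (12) is uniform in the $v_i$. So (12) holds for all Borel sets. Projecting by $\pi$ proves (2) and (3).

### Part (4)

Let $S=\sigma^a\Phi^b$ with $(a,b)\ne(0,0)$. Suppose that $S$ has a nonconstant eigenfunction $g$. Then $g\circ S^{n_k}\to g$ almost everywhere along some sequence $n_k\to\infty$. Choose a disc whose boundary is null for the law of $g$ and whose preimage $A$ satisfies $0<\mu_t(A)<1$. Then $\mu_t(A^c\cap S^{-n_k}A)\to0$, contradicting (2). So $S$ is weakly mixing.

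For the entropy, note that $U|_{W_n}$ records $p^n$ consecutive symbols of $\pi U$. By (4) of §2,
$$|\zeta_n|\le t\,m(L_n)\le t\,p^{(2-s)n}\,m(L).$$

Let $r\in D_n$, $z\in r+p^n\mathbb Z_p^2$ and $U\in X_z$. If $\Lambda_{n,r}f=0$, then $z\notin K_f$, so $U(f)=0$. Hence $U|_{W_n}$ is the composition of $\Lambda_{n,r}:W_n\to V$ with a linear functional on $V$. It follows that $\zeta_n$ is supported on at most $p^{2n+d+1}$ points.

A Poisson variable of mean $\lambda$ has entropy at most $1+\lambda$. A sample from $\mathrm{CP}(\zeta_n)$ is determined by the number of summands and their values. Its entropy is therefore at most
$$1+|\zeta_n|\big(1+(2n+d+1)\log p\big).$$
This is $o(p^n)$ because $s>1$. So words of length $N$ have entropy $o(N)$.

The first $N$ iterates under $S$ of a cylinder partition are determined by a word of length $O(N)$. Hence $S$ has zero entropy.

### Part (5)

The law $\mathrm{CP}(\zeta_n)$ charges every element of the subgroup generated by the support of $\zeta_n$. If that subgroup were proper, some nonzero $f\in W_n$ would have Fourier coefficient $1$. This contradicts (10) and Lemma 1. So $\mu_t$ has full support.

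A $\sigma$-ergodic measure with an atom has finite support, so $\mu_t$ is nonatomic. By (10), the $\mu_t$ and Haar measure are all distinct. They are $\sigma$-ergodic, and therefore mutually singular. ∎

**Example.** For $p=2$ and $\phi=1+x$, there is one state and $\mathsf M=(3)$. The set $K_1$ is the $2$-adic Sierpiński gasket, $s=\log_23$, and $m(K_1)=1$. Thus $\mu_t\{u_0=1\}=(1-e^{-t})/2$. Every density of ones in $(0,\tfrac12)$ therefore occurs for a lightly mixing invariant measure of Ledrappier's system.

**Corollary.** *The space of jointly invariant measures that are ergodic for the joint action is contractible in the weak\* topology. The nonatomic, fully supported measures are dense in it.*

*Proof.* Let $\mu_0=\delta_0$ and let $\mu_\infty$ be Haar measure. Let $\lambda$ be ergodic for the joint action. Since $\sigma$ is weakly mixing for $\mu_t$, every $(\sigma\times\sigma)$-invariant function in $L^2(\lambda\times\mu_t)$ depends only on the first coordinate. So $\lambda\times\mu_t$ is ergodic for the joint action, and so is its factor $\lambda*\mu_t$.

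By (10), the map $(\lambda,t)\mapsto\lambda*\mu_t$ is continuous for $t\in[0,\infty]$. It contracts the space to Haar measure. For $t>0$, the measure $\lambda*\mu_t$ is nonatomic and fully supported. ∎

## 6. Proof of Theorem B

Take $A_3,\dots,A_\ell$ to be the whole space. The eigenfunction argument used for A(4) then shows that $\sigma$ is weakly mixing for $\mu$.

Write $\phi=\sum_{i=1}^\ell\alpha_ix^{e_i}$. Then $\Phi^{p^k}=\sum_i\alpha_i\sigma^{-e_ip^k}$. Let $\lambda$ be a weak\* limit point, as $k\to\infty$, of the laws of $(\sigma^{-e_ip^k}u)_{i\le\ell}$, where $u$ has law $\mu$. The hypothesis, applied to cylinders, gives $\lambda\ge c\,\mu^{\otimes\ell}$.

Let $\Sigma(u^1,\dots,u^\ell)=\sum_i\alpha_iu^i$. Invariance under $\Phi$ gives $\Sigma_*\lambda=\mu$. Hence the $\sigma$-invariant probability measure $\Sigma_*\mu^{\otimes\ell}$ is at most $\mu/c$. By ergodicity, it equals $\mu$.

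For a Laurent polynomial $f$, put $\langle f,u\rangle=\sum_j f_ju_{-j}$ and $\hat\mu(f)=\int e^{2\pi i\langle f,u\rangle/p}\,d\mu$. We have shown that
$$\hat\mu(f)=\prod_{i=1}^\ell\hat\mu(\alpha_if).$$
So $N(f)=\max_{\alpha\in\mathbb F_p^\times}|\hat\mu(\alpha f)|$ satisfies $N(f)\le N(f)^\ell$. Therefore $N(f)\in\{0,1\}$.

If $N(f)=0$ for all $f\ne0$, then $\mu$ is Haar measure. Otherwise, $\langle f,u\rangle$ is almost surely equal to a constant $c_0$ for some $f\neq0$. The recurrence $\langle f,\sigma^ju\rangle=c_0$, $j\in\mathbb Z$, has finitely many solutions. So $\mu$ has finite support. Being weakly mixing, it is a point mass. ∎

## 7. Proof of Theorem C

We follow the block argument of [RY], but twist a digit-counting sequence by a root of unity at which $\phi$ does not vanish.

Choose a nonzero $\alpha\in\overline{\mathbb F}_p$ with $\phi(\alpha)\ne0$. Let $F=\mathbb F_p(\alpha)$, let $\mathrm{Tr}:F\to\mathbb F_p$ be the trace, and let $q\ge4$ be a power of $|F|$.

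For $j\in\mathbb Z$, let $\vartheta(j)$ be the number, modulo $p$, of digits equal to $1$ in the $q$-adic expansion of $j$. This number is finite, because the digits are eventually all $0$ or all $q-1$. We have
$$\vartheta(aq^k+j)=\vartheta(a)+\vartheta(j)\qquad(a\in\mathbb Z,\ 0\le j<q^k).$$
Set
$$u_j=\vartheta(j)\,\mathrm{Tr}(\alpha^{-j}),\qquad M=(d+2)q^5 .$$
For $0\le j<q^k$, the sequence $a\mapsto u_{aq^k+j}$ depends only on the pair $(\alpha^{-j},\vartheta(j))$. So $u$ has a finite $q$-kernel, and hence a finite $p$-kernel.

**Claim.** *For every $P\ge1$, every residue class modulo $q-1$ contains some $j$ with $0\le j<q^3P$ and $\vartheta(j+P)\ne\vartheta(j)$.*

To prove this, take $h\geq0$ minimal with $q^h\ge P$, and consider
$$j=(q^h-1)+eq^h+e'q^{h+1},\qquad e\in\{0,2\},\quad 0\le e'\le q-2 .$$
Then $j<q^{h+2}<q^3P$, and $j+P=(P-1)+(e+1)q^h+e'q^{h+1}$. The difference $\vartheta(j+P)-\vartheta(j)$ equals $\vartheta(P-1)+1$ for $e=0$, and $\vartheta(P-1)$ for $e=2$. Choose $e$ so that the difference is nonzero. Then choose $e'$ so that $j$ lies in the given class. This proves the Claim.

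Write $\phi^N=\sum_i b_ix^i$, so that $\phi^{Nq^k}=\sum_i b_ix^{iq^k}$. Since $\alpha^q=\alpha$, for $0\le j<q^k$ we get
$$(\Phi^{Nq^k}u)_{aq^k+j}=\sum_ib_i\big(\vartheta(a-i)+\vartheta(j)\big)\mathrm{Tr}(\alpha^{i-a-j})=\vartheta(j)\,\mathrm{Tr}(c\alpha^{-j})+\mathrm{Tr}(c'\alpha^{-j}).\tag{13}$$
Here $c=\alpha^{-a}\phi(\alpha)^N\ne0$, and $c'\in F$ does not depend on $j$.

Suppose that some row contains a word of length $MP_0$ with period $P_0\geq1$. Put $P=(q-1)P_0$, and take $k$ minimal with $q^k\ge(q^3+1)P$. Then $q^k<q^5P_0$.

After fewer than $q^k$ further steps we reach a row whose index is a multiple $Nq^k$ of $q^k$. Each step preserves the period and shortens the word by $d$. So this row contains a word of period $P_0$ and length at least $MP_0-dq^k\ge2q^k$. That word covers a block $[aq^k,(a+1)q^k)$.

Since $P_0$ divides $P$ and $\alpha^P=1$, formula (13) gives
$$\big(\vartheta(j+P)-\vartheta(j)\big)\,\mathrm{Tr}(c\alpha^{-j})=0\qquad(0\le j<q^3P).$$
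The powers of $\alpha$ span $F$, so $\mathrm{Tr}(c\alpha^{-j})\ne0$ on some residue class modulo $q-1$. This contradicts the Claim.

Thus the closure of $\{\sigma^a\Phi^bu\}$ contains no $\sigma$-periodic point. It carries a jointly invariant probability measure, by the Markov–Kakutani theorem. Every such measure is nonatomic and lacks full support. ∎

**Remark.** For $p=2$ and $\phi=1+x$, take $\alpha$ of order $3$ and $q=4$. Then $u_j=0$ if $3\mid j$. Otherwise, $u_j$ is the parity of the number of digits $1$ in the base-$4$ expansion of $j$. The rows $\Phi^nu$ have uniformly bounded runs of zeros.

This contradicts [RY, Corollary 6.16], which asserts that every $2$-automatic initial condition for this rule generates a subshift containing the zero configuration. The proof given there finds a repeated letter in $u$. The theorem it then invokes requires a repeated letter in the underlying fixed point, before the coding is applied.

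## 8. Proof of Theorem D

We combine the usual Cartier operator argument with the skew product decomposition of multiplicative automata [P1].

Automatic arrays are closed under translation and under pointwise functions of finitely many arrays. We regard an $\mathbb F_p$-valued array on $\mathbb Z^D\times\mathbb N$ as an array on $\mathbb Z^{D+1}$ that vanishes at negative times. We identify it with a formal series in $x_1^{\pm1},\dots,x_D^{\pm1},y$.

**Lemma 5.** *Let $\Delta\in1+y\,\mathbb F_p[x_1^{\pm1},\dots,x_D^{\pm1},y]$, and let $C$ be an $\mathbb F_p$-valued array on $\mathbb Z^D\times\mathbb N$. If $\Delta C$ is $p$-automatic, then so is $C$.*

*Proof.* Let the integer $B$ bound the absolute values of all exponents in $\Delta$. Let $\mathcal E$ be the span of all translates, by vectors of sup norm at most $B$, of elements of the $p$-kernel of $\Delta C$. This space is finite.

For $r\in\{0,\dots,p-1\}^{D+1}$, put $\Lambda_rF=F(p\,\cdot+r)$. This operator sends a translate of $F$ by a vector of norm at most $pB$ to a translate of some $\Lambda_{r'}F$ by a vector of norm at most $B$. Hence $\Lambda_r(\Delta^{p-1}\mathcal E)\subset\mathcal E$.

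Multiplication by $\Delta$ is injective on arrays that vanish at negative times. So the set of such arrays $F$ with $\Delta F\in\mathcal E$ is finite. It contains $C$. It is closed under each $\Lambda_r$, because $\Delta\,\Lambda_rF=\Lambda_r(\Delta^{p-1}\cdot\Delta F)$. It therefore contains the $p$-kernel of $C$. ∎

We prove Theorem D by induction on $|G|$; the trivial group needs no argument. Let $Z$ be the last nontrivial term of the series $G_1=G$, $G_{i+1}=[G_i,G]G_i^p$. It is central, elementary abelian, and preserved by every endomorphism of $G$.

Let $U(j,n)=(\Psi^nu)_j$. Its image $\bar U$ in $G/Z$ is the spacetime diagram of a rule of the same form. By induction, $\bar U$ is $p$-automatic.

Choose a set-theoretic section $\iota:G/Z\to G$, and write $U=\iota(\bar U)\,C$ with $C$ taking values in $Z$. Since $Z$ is central, we have, in additive notation,
$$C(j,n+1)=\sum_i\theta_i\,C(j+e_i,n)+E(j,n).$$
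Here $E(j,n)$ is a fixed function of the values $\bar U(j+e_i,n)$. Both $E$ and $C(\cdot,0)$ are therefore $p$-automatic.

Choose a basis of $Z$. The recurrence says that $(I-y\mathsf A)C$ is $p$-automatic for a certain matrix $\mathsf A$ of Laurent polynomials in $x_1,\dots,x_D$. Multiplying by the adjugate matrix shows that $\det(I-y\mathsf A)\,C$ is $p$-automatic. By Lemma 5, every coordinate of $C$ is $p$-automatic. Hence so is $U$. ∎
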